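\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\der}{\Longrightarrow}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cmp}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{On the Capacity of the Unrestricted\\ Tandem String-Duplication System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tandem duplications of arbitrary length can create any prescribed substring, but it has not been known whether they have full capacity. We prove that they do not, over the DNA alphabet or any larger one. From any seed, over any alphabet, at most $3.98^n$ strings of length $n$ can be generated, and the constant cannot be lowered below $3.5$. It follows that almost every string over at least four letters has only ancestors of linear length. The ternary alphabet is the one case left undecided. For it we raise the lower bound on the growth rate from $2.618$ to $2.92$.
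\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{epeated} sequences make up a large part of the human genome~\cite{Lan01}. One mechanism thought to produce them is slipped-strand mispairing~\cite{LevGut87}. Its result is a \emph{tandem duplication}, in which a substring is copied and the copy is placed right after the original, as in $ACGT\der ACGCGT$. These mutations corrupt data stored in living organisms~\cite{JaiFarSchBru17}. They also create new sequences, and one may ask how much of the space of all sequences they can reach unaided.

String-duplication systems~\cite{FarSchBru16} make this question precise. A system consists of all the strings obtainable from a seed. It is fully expressive if every string appears inside one of its members, and its capacity is the exponential growth rate of its size. Farnoud, Schwartz, and Bruck~\cite{FarSchBru16} showed that tandem duplications of one fixed length give zero capacity, and they proved positive lower bounds when all lengths above a threshold are allowed. Jain, Farnoud, and Bruck~\cite{JaiFarBru17} studied lengths bounded by a constant $k$. Over two letters the capacity is full already for $k=2$. Over three letters, with $k=3$, the growth rate is $(3+\sqrt5)/2\approx 2.618$. Over four or more letters they found, for each $k$, a substring that never appears, and deduced that the capacity is not full.

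The system with no restriction on the length has been studied the longest. As a formal language it is regular over two letters~\cite{BovVar92}, and need not be regular over three~\cite{EhrRoz84,Wan00}. The number of duplications needed to reach a string was estimated in~\cite{AloBruFarJai17}, and computing it is NP-hard~\cite{LafZhuZou20,CicPil20}. Its capacity over more than two letters has remained open, and we know of no upper bound other than the trivial one. The argument of~\cite{JaiFarBru17} cannot provide one, because the unrestricted system is fully expressive. In particular, it has not been known whether the capacity is full over the DNA alphabet.

Section~\ref{sec:express} uses an idea of Ben-Tolila and Schwartz~\cite{BenSch22}. They proved that a binary reverse-complement duplication system has full capacity by showing that each \emph{irreducible} string can be generated as a substring with a constant overhead. Every string descends from an irreducible one and inherits its overhead, so a count finishes the proof. Thus the capacity is governed by the cost of reaching irreducible strings.

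In this work we study unrestricted tandem duplication. First, following that idea, we show that the overhead is at most linear, and conclude that the capacity is the growth rate of the strings having a short irreducible ancestor. In particular, it is a number $c_q$ that depends only on the alphabet size $q$. Second, we consider irreducible derivations, meaning those that cannot be refined into more steps. We sort and count them, and obtain our main result,
\[ c_q\leq\log_2 3.98 \qquad\text{for every } q. \]
Hence the capacity is not full for any $q\geq 4$, and for almost all strings a linear overhead is unavoidable. Third, we prove lower bounds, which show that the main result is within $0.19$ bits of the truth for all $q\geq 12$. Table~\ref{tab:summary} collects these results. We do not decide whether the capacity is full for $q=3$.

\begin{table}[t]
\caption{Bounds on the growth rate $2^{c_q}$. The first row is known~\cite{JaiFarBru17}.}
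\label{tab:summary}
\centering
\begin{tabular}{c||c|c|c}
alphabet size & lower bound & upper bound & full capacity\\ \hline
$q=2$ & $2$ & $2$ & yes\\
$q=3$ & $2.92$ & $3$ & open\\
$4\leq q\leq 11$ & $2.97$ & $3.98$ & no\\
$q\geq 12$ & $3.5$ & $3.98$ & no
\end{tabular}
\end{table}

Some of our tools have earlier sources. Appending a letter by duplicating a suffix goes back to the non-regularity proofs~\cite{EhrRoz84,Wan00}. Sorting duplications by position in order to count them was done in~\cite{AloBruFarJai17}. Erasing repetitions from the top of a stack, and encoding the process by a lattice path, is the method of~\cite{GryKozMic13}. The derivative of a string is used in~\cite{BenSch22}, and ternary square-free strings were described by run lengths in~\cite{Shu10}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:express} relates the capacity to irreducible strings. The upper bound is proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conc} lists the questions that remain.

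\section{Preliminaries}
\label{sec:prelim}

Let $\Sigma$ be an alphabet of $q\geq2$ letters. We write $\Sigma^*$ for the set of finite strings, $\Sigma^n$ for those of length $n$, and $\abs{u}$ for the length of $u$. If $w=xuy$, then $x$, $u$, and $y$ are a \emph{prefix}, a \emph{factor}, and a \emph{suffix} of $w$, respectively. An $\ell$-prefix or $\ell$-suffix is one of length $\ell$.

A string $u$ is \emph{bordered} if some non-empty string shorter than $u$ is both a prefix and a suffix of it. A string with a period smaller than its length is bordered. The shortest border $b$ of a bordered string is itself unbordered, so its two occurrences do not overlap, and $u=bmb$ for some $m\in\Sigma^*$.

A \emph{step} is a pair $(e,\ell)$ of positive integers. It acts on a string $xuy$ with $\abs{xu}=e$ and $\abs{u}=\ell$ by
\[ xuy\der xuuy. \]
We call $e$ the \emph{cut} of the step, $\ell$ its \emph{length}, and $u$ the \emph{duplicated factor}. A step with cut $e$ does not change the $e$-prefix. A \emph{derivation} of $w$ from $s$ is a finite, possibly empty, sequence of steps leading from $s$ to $w$. If one exists we write $s\der^* w$, and say that $w$ is a \emph{descendant} of $s$, and $s$ an \emph{ancestor} of $w$. The \emph{unrestricted tandem string-duplication system} with seed $s$ is
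\[ S(s)\eqdef\{w\in\Sigma^* \mid s\der^* w\}. \]
A string is \emph{irreducible} if it is its own only ancestor, that is, if it has no factor $uu$ with $u$ non-empty. An irreducible ancestor of $w$ is a \emph{root} of $w$.

\begin{example}
\label{ex:jump}
The steps $(2,2)$ and $(5,4)$ give
\[ 012\der 01\underline{01}2\der 01012\underline{1012}, \]
where the new copies are underlined. Thus $012$ is a root of $010121012$. Deleting the second $01$ from the latter string gives $0121012$, which is another root.
\end{example}

Following~\cite{FarSchBru16}, a system $S$ is \emph{fully expressive} if every string is a factor of a member of $S$. Its \emph{capacity} is
\[ \ccap(S)\eqdef\limsup_{n\to\infty}\frac1n\log_2\abs{S\cap\Sigma^n}, \]
and it is \emph{full} if it equals $\log_2 q$. If $\ccap(S)<\log_2\gamma$, then $\sum_{w\in S}\gamma^{-\abs{w}}$ converges.

Steps of length $1$ can be treated separately. Let $\cmp{w}$ be the string obtained from $w$ by shortening each run of equal letters to a single letter. We call $w$ \emph{run-free} if $\cmp{w}=w$.

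\begin{lemma}
\label{lem:runs}
The following hold.
\begin{enumerate}
\item If $s\der^* w$, then $\cmp{s}\der^*\cmp{w}$.
\item A derivation of a run-free string has no step of length $1$.
\item Let $v$ be run-free. Every $w$ with $\cmp{w}=v$ is derived from $v$ by steps of length $1$. For $\xi>0$ and $\eta=\xi/(1+\xi)$,
\[ \sum_{w:\ \cmp{w}=v}\eta^{\abs{w}}=\xi^{\abs{v}}. \]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Consider a step $xuy\der xuuy$. There are strings $x',y'$ with $\cmp{xuy}=x'\cmp{u}y'$ and $\cmp{xuuy}=x'\cmp{uu}y'$. If the first and last letters of $u$ differ, then $\cmp{uu}=\cmp{u}\cmp{u}$. Otherwise, write $\cmp{u}=va$ with $a\in\Sigma$, so that $\cmp{uu}=vva$. In both cases $\cmp{xuuy}$ results from $\cmp{xuy}$ by at most one step, which proves the first claim.

A step keeps every factor of length $2$, so a factor $aa$ never disappears once created. This proves the second claim. For the third, the runs of $w$ have arbitrary positive lengths, and each contributes a factor $\eta/(1-\eta)=\xi$.
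\end{IEEEproof}

\section{Expressiveness and Irreducible Strings}
\label{sec:express}

Duplications create no new letters, so in this section the seed contains every letter of $\Sigma$. The system is then fully expressive, and we need a bound on the overhead.

\begin{lemma}
\label{lem:overhead}
For every $u\in\Sigma^*$ there is a string $z$ such that $s\der^* suz$ and $\abs{z}\leq q(\abs{s}+\abs{u})$.
\end{lemma}
\begin{IEEEproof}
We append the letters of $u$ one at a time. Suppose we have derived $su'z'$, and the letter of $u$ that follows the prefix $u'$ is $a$. Write $su'=xay$, where $y$ does not contain $a$. Duplicating $ay$ gives
\[ xay\,z'\der xay\,ay\,z'=su'a\,yz'. \]
The overhead has grown by $\abs{y}$. For a fixed letter $a$, the strings $y$ used in this way are distinct gaps between consecutive occurrences of $a$ in $su$, so their total length is at most $\abs{su}$. Summing over the $q$ letters gives the claim.
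\end{IEEEproof}

We now apply the counting argument of~\cite{BenSch22}. The overhead here is not constant, but it is negligible whenever the root is short. Let $A(n,m)$ denote the number of strings of length $n$ that have a root of length at most $m$.

\begin{theorem}
\label{th:roots}
Let $s$ contain every letter of $\Sigma$, and let $\abs{s}\leq m(n)=o(n)$. Then
\[ \ccap(S(s))=\limsup_{n\to\infty}\frac1n\log_2 A(n,m(n)). \]
In particular, the capacity is the same for all such seeds.
\end{theorem}
\begin{IEEEproof}
Every member of $S(s)$ has a root of length at most $\abs{s}$, which gives one inequality. Conversely, let $v\in\Sigma^n$ have a root $u$ with $\abs{u}\leq m(n)$. By Lemma~\ref{lem:overhead},
\[ s\der^* suz\der^* svz, \qquad \abs{sz}\leq M\eqdef\abs{s}+q(\abs{s}+m(n)). \]
Given $n$, the string $svz$ determines $v$. Hence
\[ A(n,m(n))\leq\sum_{j=n}^{n+M}\abs{S(s)\cap\Sigma^j}, \]
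and the other inequality follows from $M=o(n)$. To compare two seeds, take $m(n)$ to be the larger of their lengths.
\end{IEEEproof}

We denote this common capacity by $c_q$. By the theorem, it is full exactly when the fraction of strings having a short root is not exponentially small.

\section{An Upper Bound Independent of the Alphabet}
\label{sec:upper}

We first outline the proof. A descendant is determined by the seed and a sequence of steps, and this description does not mention the alphabet. We choose one derivation for each descendant, and show that its cuts move from right to left, with exceptions of a restricted shape. We also show that each step rules out certain lengths at the cuts inside the copy it creates. Finally, we count the step sequences that obey these rules by means of a potential function.

\subsection{Canonical Derivations}

Every step lengthens the string, so $w$ has finitely many derivations from $s$.

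\begin{definition}
Let $w\in S(s)$. Among the derivations of $w$ from $s$, consider those with the largest number of steps. The \emph{canonical derivation} is the one among them whose steps $(e_1,\ell_1),(e_2,\ell_2),\dots$ make the sequence
\[ e_1,\,-\ell_1,\,e_2,\,-\ell_2,\,\dots \]
lexicographically largest.
\end{definition}

\begin{lemma}
\label{lem:canon}
A canonical derivation has the following properties.
\begin{enumerate}
\item[(P1)] Every duplicated factor is unbordered.
\item[(P2)] Just before it is duplicated, a factor is not followed by its own first letter.
\item[(P3)] Suppose the step $(e,p)$ is immediately followed by the step $(e',\ell)$, and let $h=e+p$. Then $e'<h$, or $(e',\ell)=(h,p)$, or
\[ (e',\ell)=(h+k,\ p+i+k)\quad\text{for some } k\geq1 \text{ and } 1\leq i\leq p-1. \]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
A duplication of a bordered factor $bmb$ can be replaced by the two steps
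\[ bmb\der bm\,\underline{bm}\,b\der bm\,b\,\underline{b}\,m\,b. \]
This increases the number of steps, which proves (P1).

Suppose the step $(e,\ell)$ duplicates $au'$, and this factor is followed by the letter $a$. The step $(e+1,\ell)$ duplicates $u'a$, and both steps turn $au'a$ into $au'au'a$. The latter step is lexicographically larger, which proves (P2).

For (P3), write the first step as $xvy\der xvvy$, where $\abs{xv}=e$ and $\abs{v}=p$. Assume $e'\geq h$. Let $u$ be the factor duplicated by the second step. It is preceded by $e'-\ell$ letters, and it ends at or after the end of $vv$. There are three cases, according to where it starts.

\textbf{Case I:} $e'-\ell\leq e-p$. Here $u=u_1vvu_2$. We obtain the same result from $xvy$ by duplicating $u_1vu_2$, and then duplicating $v$ in each of the two copies. This replaces two steps by three, a contradiction.

\textbf{Case II:} $e'-\ell\geq e$. Here $u$ lies in the suffix $vy$ that begins with the second copy of $v$. Since $u$ ends at or after the end of that copy, duplicating it turns $vy$ into $vy'$ for some $y'$. The result $xvvy'$ is also obtained by
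\[ xvy\der xvy'\der xvvy', \]
using the step $(e'-p,\ell)$ and then the step $(e,p)$. We have $e'-p\geq e$, and lexicographic maximality forces $e'-p=e$ and $\ell\geq p$. Since $\ell\leq e'-e=p$, we get $(e',\ell)=(h,p)$.

\textbf{Case III:} $e-p<e'-\ell<e$. Let $i=e-(e'-\ell)$ and $k=e'-h$. Then $1\leq i\leq p-1$ and $\ell=p+i+k$. If $k=0$, then $u$ consists of the $i$-suffix of $v$ followed by $v$, so it is bordered, contrary to (P1). Hence $k\geq1$.
\end{IEEEproof}

Case III is the one seen in Example~\ref{ex:jump}. Next, we record what (P1) and (P2) imply for later steps, in a form that refers only to cuts and lengths.

\begin{definition}
\label{def:adm}
A \emph{state} consists of a position $h$, the length $p$ of the previous step, and sets $F_1,F_2,\dots$ of \emph{forbidden lengths}, with $F_t=\emptyset$ for $t\geq h$. The following steps are \emph{admissible} in this state:
\begin{enumerate}
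\item[(a)] $(e,\ell)$ with $e<h$, $\ell\geq2$, and $\ell\notin F_e$;
\item[(b)] $(h,p)$;
\item[(c)] $(h+k,p+i+k)$ with $k\geq1$ and $1\leq i\leq p-1$.
\end{enumerate}
After a step $(e,\ell)$, the new state has position $e+\ell$, previous length $\ell$, and sets
\[ F'_t=\begin{cases}
F_t, & t<e,\\
\{\ell,\ell+1,\dots,\ell+j\}, & t=e+j,\ 0\leq j<\ell,\\
\emptyset, & t\geq e+\ell.
\end{cases} \]
The \emph{initial state} for a seed $s$ has $h=\abs{s}+1$, no previous step, and all sets empty. Only steps of type (a) are admissible in it.
\end{definition}

\begin{lemma}
\label{lem:adm}
In the canonical derivation of a run-free string, every step is admissible in the state reached by the steps before it.
\end{lemma}
\begin{IEEEproof}
All lengths are at least $2$ by Lemma~\ref{lem:runs}, and the first step is admissible. By (P3), it remains to show that a step $(t,\ell)$ with $t<h$ satisfies $\ell\notin F_t$.

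Suppose $F_t\neq\emptyset$. This set was assigned by an earlier step $(e,p)$ with $t=e+j$ and $0\leq j<p$, so $F_t=\{p,\dots,p+j\}$. Any step with cut at most $t$ overwrites $F_t$. Hence every step since $(e,p)$ had a cut larger than $t$, and the $(t+1)$-prefix has not changed. The last $p+j+1$ letters of this prefix lie in the square created by $(e,p)$, and so they have period $p$.

If $p<\ell\leq p+j$, then the factor duplicated by $(t,\ell)$ has period $p$ and is bordered, contrary to (P1). If $\ell=p$, then it is followed by its own first letter, contrary to (P2).
\end{IEEEproof}

\subsection{Counting Admissible Sequences}

We fix the constants
\[ \xi\eqdef0.336,\qquad E_2\eqdef0.21,\qquad E_3\eqdef0.098,\qquad E_p\eqdef0.736\cdot2^{-p}\quad(p\geq4), \]
and note that
\[ g\eqdef1+\sum_{p\geq2}E_p=1.4. \]
For $F\subseteq\{2,3,\dots\}$, let
\[ G(F)\eqdef g-\sum_{\ell\in F}E_\ell=1+\sum_{\ell\geq2,\ \ell\notin F}E_\ell. \]
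For $p\geq2$, let
\begin{equation}
\label{eq:QH}
Q_p\eqdef\prod_{j=0}^{p-1}G(\{p,\dots,p+j\}),\qquad
H_p\eqdef1+E_p+\sum_{i=1}^{p-1}\sum_{k\geq1}g^kE_{p+i+k}.
\end{equation}
Here $Q_p$ will account for the cuts created by a step of length $p$, and $H_p$ for the steps of types (b) and (c) that may follow it.

\begin{lemma}
\label{lem:numbers}
For every $p\geq2$ we have $\xi^pQ_pH_p\leq E_p$.
\end{lemma}
\begin{IEEEproof}
All the indices $p+i+k$ in~\eqref{eq:QH} are at least $4$, and $\sum_{k\geq1}(g/2)^k=7/3$. Therefore
\[ H_p=1+E_p+\tfrac73\cdot0.736\cdot2^{-p}\,(1-2^{1-p}). \]
We also have
\begin{align*}
Q_2&=1.19\cdot1.092, & Q_3&=1.302\cdot1.256\cdot1.233,\\
Q_4&=1.354\cdot1.331\cdot1.3195\cdot1.31375, & Q_5&\leq1.377^5.
\end{align*}
Table~\ref{tab:numbers} then covers $p\leq5$. For $p\geq6$ we have $Q_p\leq g^p$ and $H_p\leq1.04$. Since $2\xi g=0.9408$,
\[ \xi^pQ_pH_p\leq1.04\cdot0.9408^6\cdot2^{-p}<0.722\cdot2^{-p}<E_p. \]
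\end{IEEEproof}

\begin{table}[t]
\caption{The cases $p\leq5$ of Lemma~\ref{lem:numbers}. The three middle rows are upper bounds.}
\label{tab:numbers}
\[
\begin{array}{r||c|c|c|c}
p & 2 & 3 & 4 & 5\\ \hline
Q_p & 1.300 & 2.017 & 3.125 & 4.951\\
H_p & 1.425 & 1.259 & 1.140 & 1.074\\
\xi^pQ_pH_p & 0.2092 & 0.0964 & 0.0455 & 0.0228\\ \hline
E_p & 0.21 & 0.098 & 0.046 & 0.023
\end{array}
\]
\end{table}

The \emph{weight} of a sequence of steps is $\xi$ raised to the sum of their lengths.

\begin{lemma}
\label{lem:count}
The total weight of all finite sequences of admissible steps, starting in the initial state for $s$, is at most $g^{\abs{s}}$.
\end{lemma}
\begin{IEEEproof}
For a state $\sigma$ as in Definition~\ref{def:adm}, define
\[ \Pi_e\eqdef\prod_{t=1}^{e-1}G(F_t),\qquad \Phi(\sigma)\eqdef\Pi_hH_p. \]
In the initial state we omit the factor $H_p$, so its potential is $g^{\abs{s}}$. All the factors are at least $1$, and hence $\Phi(\sigma)\geq1$. We claim that
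\begin{equation}
\label{eq:super}
1+\sum_{(e,\ell)}\xi^\ell\,\Phi(\sigma_{e,\ell})\leq\Phi(\sigma),
\end{equation}
where the sum is over the steps admissible in $\sigma$, and $\sigma_{e,\ell}$ is the state after the step.

By the update rule, $\Phi(\sigma_{e,\ell})=\Pi_eQ_\ell H_\ell$. Lemma~\ref{lem:numbers} thus bounds the term of $(e,\ell)$ by $\Pi_eE_\ell$. The steps of type (a) contribute at most
\[ \sum_{e=1}^{h-1}\Pi_e\bigl(G(F_e)-1\bigr)=\sum_{e=1}^{h-1}(\Pi_{e+1}-\Pi_e)=\Pi_h-1. \]
This proves~\eqref{eq:super} for the initial state. In any other state, the step of type (b) contributes at most $\Pi_hE_p$. Since $\Pi_{h+k}=\Pi_hg^k$, the steps of type (c) contribute at most
\[ \Pi_h\sum_{i=1}^{p-1}\sum_{k\geq1}g^kE_{p+i+k}. \]
Adding these three bounds and the constant $1$ gives $\Pi_hH_p$, which proves~\eqref{eq:super}.

Let $Z_N(\sigma)$ be the total weight of the admissible sequences of at most $N$ steps that start in $\sigma$. Then $Z_0(\sigma)=1$, and
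\[ Z_{N+1}(\sigma)=1+\sum_{(e,\ell)}\xi^\ell Z_N(\sigma_{e,\ell}). \]
By~\eqref{eq:super} and induction, $Z_N(\sigma)\leq\Phi(\sigma)$ for all $N$ and $\sigma$. Letting $N\to\infty$ completes the proof.
\end{IEEEproof}

Our main result follows.

\begin{theorem}
\label{th:main}
Let $s$ be a non-empty seed with $r$ runs, over any alphabet. Then
\[ \sum_{w\in S(s)}3.98^{-\abs{w}}\leq2^{-r}. \]
Consequently, $\abs{S(s)\cap\Sigma^n}\leq2^{-r}\cdot3.98^n$ for all $n$, and $c_q\leq\log_2 3.98$ for all $q$. The capacity is not full for any $q\geq4$.
\end{theorem}
\begin{IEEEproof}
Let $V$ be the set of run-free descendants of $\cmp{s}$, and note that $\abs{\cmp{s}}=r$. By Lemma~\ref{lem:adm}, the canonical derivation of $v\in V$ from $\cmp{s}$ is an admissible sequence. It has weight $\xi^{\abs{v}-r}$, and it determines $v$. Lemma~\ref{lem:count} therefore gives
\[ \sum_{v\in V}\xi^{\abs{v}}\leq(g\xi)^r=0.4704^r\leq2^{-r}. \]
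Let $\eta=\xi/(1+\xi)$, so that $1/\eta=3.976\ldots<3.98$. By Lemma~\ref{lem:runs}, every $w\in S(s)$ has $\cmp{w}\in V$, and
\[ \sum_{w\in S(s)}3.98^{-\abs{w}}\leq\sum_{v\in V}\ \sum_{w:\ \cmp{w}=v}\eta^{\abs{w}}=\sum_{v\in V}\xi^{\abs{v}}\leq2^{-r}. \]
\end{IEEEproof}

The theorem applies equally to any system that allows only some duplication lengths. In particular, it bounds the capacity of the systems of~\cite{JaiFarBru17} with $q\geq4$ away from $\log_2q$, uniformly in the length bound $k$. It also describes typical strings.

\begin{corollary}
\label{cor:typical}
Let $q\geq4$, and fix a seed $s$. All but an exponentially small fraction of the strings $v\in\Sigma^n$ satisfy both of the following.
\begin{enumerate}
\item Every ancestor of $v$ has length greater than $n/100$.
\item Every member of $S(s)$ that has $v$ as a factor has length greater than $n+n/300$.
\end{enumerate}
\end{corollary}
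\begin{IEEEproof}
If $v$ has an ancestor $u$ of length at most $n/100$, then it also descends from the run-free string $\cmp{u}$. There are $q(q-1)^{r-1}$ run-free strings of length $r$. By Theorem~\ref{th:main}, the number of such $v$ is at most
\[ 3.98^n\sum_{1\leq r\leq n/100}q(q-1)^{r-1}2^{-r}\leq4\cdot3.98^n\Bigl(\frac{q-1}{2}\Bigr)^{n/100}. \]
The ratio $3.98\,((q-1)/2)^{1/100}/q$ decreases with $q$. It is less than $1$ for $q=4$, since $3.98\cdot1.5^{1/100}<3.997$. This proves the first claim.

For the second, let $m=\lfloor n/300\rfloor$. The members of $S(s)$ of length at most $n+m$ have at most $(m+1)^2\,3.98^{n+m}$ factors of length $n$ in total, and $3.98^{1+1/300}<3.999$.
\end{IEEEproof}

Thus, for $q\geq4$, the linear overhead in Lemma~\ref{lem:overhead} is of the right order for almost all strings. This is the opposite of the situation in~\cite{BenSch22}, where a constant overhead always suffices.

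\section{Lower Bounds}
\label{sec:lower}

By Theorem~\ref{th:roots}, we may choose any convenient seed that contains all the letters. In both constructions below we count strings that reduce to the seed by a deterministic left-to-right rule, which guarantees that no string is counted twice.

\subsection{General Alphabets}

Let $z$ be a string whose $p$-suffix $u_1u_2\dots u_p$ consists of distinct letters. We define the \emph{$p$-loops} of $z$ recursively, as the strings
\[ u_1\lambda_1u_2\lambda_2\dots u_{p-1}\lambda_{p-1}u_p, \]
where each $\lambda_j$ is a concatenation, possibly empty, of loops of $zu_1\dots u_j$ of orders less than $p$. This is well defined, because the $p$-suffix of $zu_1\dots u_j$ is a rotation of $u_1\dots u_p$. The only $1$-loop of $z$ is its last letter.

\begin{lemma}
\label{lem:loops}
Let the $p$-suffix of $z$ consist of distinct letters, and let $\lambda$ be a concatenation of loops of $z$ of orders at most $p$. Then $z\der^*z\lambda$, and $\lambda$ determines its recursive decomposition into loops.
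\end{lemma}
\begin{IEEEproof}
We use induction on $p$. To append one $p$-loop, duplicate $u_1\dots u_p$, and then insert $\lambda_{p-1},\dots,\lambda_1$ in this order. Each insertion acts on the prefix $zu_1\dots u_j$ only. To append several loops, insert them right after $z$, from the last to the first.

An $\ell$-loop of $z$ begins with the $\ell$th letter from the end of $z$. These letters are distinct for $\ell\leq p$, so the first letter of a loop determines its order. Inside a $p$-loop, $u_{j+1}$ is the $p$th letter from the end of $zu_1\dots u_j$, and so it differs from the first letter of every loop allowed in $\lambda_j$. Hence, at each point of a left-to-right reading, the next letter determines whether a new loop begins or the current one continues.
\end{IEEEproof}

\begin{theorem}
\label{th:lower}
Let $\gamma>1$. Define $\rho_0\eqdef\gamma$ and $\rho_p\eqdef\rho_{p-1}-\rho_{p-1}^{\,1-p}$, for as long as the terms are positive. If $\rho_p\leq1$ for some $p<q$, then $c_q\geq\log_2\gamma$. In particular, $c_q\geq\log_2 2.97$ for $q\geq4$, and $c_q\geq\log_2 3.5$ for $q\geq12$.
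\end{theorem}
\begin{IEEEproof}
Let the seed $s$ contain each letter exactly once, and suppose $c_q<\log_2\gamma$. Let $L_p$ be the sum of $\gamma^{-\abs{\lambda}}$ over the $p$-loops $\lambda$ of $s$. Since $\sum_{w\in S(s)}\gamma^{-\abs{w}}$ converges, Lemma~\ref{lem:loops} gives $L_1+\dots+L_q<1$. The definition of loops and their unique decomposition give
\[ L_p=\frac{\gamma^{-p}}{(1-L_1-\dots-L_{p-1})^{p-1}}. \]
It follows by induction that $\rho_p=\gamma(1-L_1-\dots-L_p)>0$ for all $p\leq q$. But $\rho_{p+1}>0$ means $\rho_p^{\,p+1}>1$. Thus $\rho_p>1$ for all $p<q$, which proves the first claim.

The maps $\rho\mapsto\rho-\rho^{1-p}$ are increasing, so we may round upwards. For $\gamma=2.97$ we get $\rho_1=1.97$, $\rho_2\leq1.463$, and $\rho_3<1$. For $\gamma=3.5$, the terms $\rho_1,\dots,\rho_{11}$ are at most
\[ 2.5,\quad 2.1,\quad 1.8733,\quad 1.7212,\quad 1.6073,\quad 1.5141,\quad 1.4312,\quad 1.35,\quad 1.26,\quad 1.14,\quad 0.88. \]
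\end{IEEEproof}

For $q=2$ and $q=3$, the theorem recovers the growth rates $2$ and $(3+\sqrt5)/2$ of~\cite{JaiFarBru17}.

\subsection{The Ternary Alphabet}

To improve the ternary bound, we also duplicate factors with a repeated letter. Let $\Sigma=\mathbb{Z}_3$. The \emph{derivative} of a run-free string is the sequence of differences of its consecutive letters, each of which is $+1$ or $-1$. We describe it by the list of the lengths of its runs. Appending a letter that differs from the last one either \emph{goes straight}, which increases the last entry by $1$, or \emph{turns}, which appends a new entry $1$.

\begin{theorem}
\label{th:ternary}
We have $c_3\geq\log_2 2.92$.
\end{theorem}
\begin{IEEEproof}
Consider a stack that initially holds the string $0120$, whose list is $(3)$. We push letters one at a time, each different from the current top letter. After each push we apply one of the following rules if possible:
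\[ (\dots,r,1,1)\to(\dots,r),\qquad (\dots,5)\to(\dots,2),\qquad (\dots,r,2,2,1)\to(\dots,r,1)\quad(r\geq2). \]
Up to renaming the letters, these rules replace a suffix $0101$, $012012$, or $01210121$ by its first half. They keep the top letter. Hence distinct sequences of moves push distinct run-free strings $\lambda$, and the stack is always an ancestor of $0120\lambda$.

Give a sequence of $n$ moves the weight $\xi^n$, where now $\xi=0.52$. Fix $r\in\{3,4\}$. Let $U$ be the total weight of the sequences that lead from $(\dots,r,1)$ to $(\dots,r)$, reaching it for the first time at their end. Define $V$ in the same way, starting from $(\dots,r,2)$. The rules applied along the way involve no entry before $r$, and they treat $r=3$ and $r=4$ alike. So $U$ and $V$ depend neither on $r$ nor on the earlier entries. We claim that $U=\infty$. Assume otherwise.

From $(\dots,r,1)$, a turn reaches $(\dots,r)$, and going straight reaches $(\dots,r,2)$. Thus
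\begin{equation}
\label{eq:U}
U=\xi+\xi V,
\end{equation}
and $V$ is finite. When the last entry is $3$ or $4$, we may turn and come back any number of times, with weight $\xi U$ each time, before going straight. Call it a \emph{cycle} when a last entry $2$ passes in this way through $3$, $4$, and $5$, and returns to $2$. The cycles have total weight
\[ \theta=\frac{\xi^3}{(1-\xi U)^2}. \]

From $(\dots,r,2)$ there are three possibilities. We may perform a cycle. We may turn twice, which also returns to $(\dots,r,2)$. Or we may turn and go straight, reaching $(\dots,r,2,2)$, then perform any number of cycles, and then turn, reaching $(\dots,r,1)$. Therefore
\begin{equation}
\label{eq:V}
V=(\theta+\xi^2)V+\frac{\xi^3}{1-\theta}\,U.
\end{equation}
The geometric series summed here converge because $V$ is finite and positive, and so $\xi U<1$ and $\theta+\xi^2<1$. Combining~\eqref{eq:U} and~\eqref{eq:V} gives $U=\xi+\kappa U$, where
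\[ \kappa=\frac{\xi^4}{(1-\theta)(1-\theta-\xi^2)}. \]
Hence $\kappa<1$ and $U=\xi/(1-\kappa)$.

Both $\theta$ and $\kappa$ increase with $U$, so a lower bound on $U$ yields a new one. Starting from $U\geq0.52$, we successively obtain the lower bounds
\[ 0.66,\quad 0.71,\quad 0.74,\quad 0.77,\quad 0.80,\quad 0.85,\quad 0.99. \]
But $U\geq0.99$ gives $\theta>0.59$, and then $\kappa>1$, a contradiction. This proves $U=\infty$.

A turn followed by a sequence counted by $U$ returns the stack to $0120$. Thus $\sum\xi^{\abs{v}}$ diverges when taken over the run-free descendants $v$ of $0120$. By Lemma~\ref{lem:runs}, the series $\sum_{w\in S(0120)}\eta^{\abs{w}}$ diverges for $\eta=\xi/(1+\xi)$. Since $1/\eta>2.92$, the theorem follows.
\end{IEEEproof}

This proof uses only duplications of length at most $4$, and $0120$ is a prefix of the descendant $012012$ of $012$. The same bound therefore holds for the ternary systems of~\cite{JaiFarBru17} with seed $012$ and any $k\geq4$.

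\section{Conclusion}
\label{sec:conc}

We studied the capacity of tandem duplication with no restriction on the length. Using the approach of~\cite{BenSch22} through irreducible strings, we showed that it depends only on the alphabet size. We then proved that it never exceeds $\log_2 3.98$. Over the DNA alphabet, and over all larger ones, the system is therefore fully expressive but does not have full capacity. A typical sequence cannot be produced from a short seed by tandem duplications alone.

The main question we leave open is whether $c_3=\log_2 3$. Our lower bound is more than $97.5\%$ of this value. The method of Section~\ref{sec:upper} cannot give a negative answer, because it ignores the letters, and Theorem~\ref{th:lower} shows that no bound of that kind can be smaller than $\log_2 3.5$. For a positive answer, Theorem~\ref{th:roots} shows that it would be enough to reduce a non-negligible fraction of the ternary strings to roots of sublinear length.

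The exact value of $c_4$ is also unknown, as is $\sup_q c_q$, which lies between $\log_2 3.5$ and $\log_2 3.98$. Finally, it would be interesting to find canonical derivations for reverse-complement duplications of unrestricted length, and to decide whether they reach full capacity over the DNA alphabet, alone or together with tandem duplications.

\begin{thebibliography}{15}

\bibitem{AloBruFarJai17}
N.~Alon, J.~Bruck, F.~Farnoud, and S.~Jain, ``Duplication distance to the root for binary sequences,'' \emph{IEEE Trans. Inform. Theory}, vol.~63, no.~12, pp. 7793--7803, 2017.

\bibitem{BenSch22}
E.~Ben-Tolila and M.~Schwartz, ``On the reverse-complement string-duplication system,'' arXiv:2112.11811, 2021.

\bibitem{BovVar92}
D.~P. Bovet and S.~Varricchio, ``On the regularity of languages on a binary alphabet generated by copying systems,'' \emph{Inform. Process. Lett.}, vol.~44, no.~3, pp. 119--123, 1992.

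\bibitem{CicPil20}
F.~Cicalese and N.~Pilati, ``The tandem duplication distance problem is hard over bounded alphabets,'' arXiv:2004.02338, 2020.

\bibitem{EhrRoz84}
A.~Ehrenfeucht and G.~Rozenberg, ``On regularity of languages generated by copying systems,'' \emph{Discrete Appl. Math.}, vol.~8, pp. 313--317, 1984.

\bibitem{FarSchBru16}
F.~Farnoud, M.~Schwartz, and J.~Bruck, ``The capacity of string-duplication systems,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, no.~2, pp. 811--824, 2016.

\bibitem{GryKozMic13}
J.~Grytczuk, J.~Kozik, and P.~Micek, ``New approach to nonrepetitive sequences,'' \emph{Random Structures Algorithms}, vol.~42, no.~2, pp. 214--225, 2013.

\bibitem{JaiFarBru17}
S.~Jain, F.~Farnoud, and J.~Bruck, ``Capacity and expressiveness of genomic tandem duplication,'' \emph{IEEE Trans. Inform. Theory}, vol.~63, no.~10, pp. 6129--6138, 2017.

\bibitem{JaiFarSchBru17}
S.~Jain, F.~Farnoud, M.~Schwartz, and J.~Bruck, ``Duplication-correcting codes for data storage in the DNA of living organisms,'' \emph{IEEE Trans. Inform. Theory}, vol.~63, no.~8, pp. 4996--5010, 2017.

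\bibitem{LafZhuZou20}
M.~Lafond, B.~Zhu, and P.~Zou, ``The tandem duplication distance is NP-hard,'' in \emph{Proc. STACS}, 2020, arXiv:1906.05266.

\bibitem{Lan01}
E.~S. Lander \emph{et al.}, ``Initial sequencing and analysis of the human genome,'' \emph{Nature}, vol. 409, no. 6822, pp. 860--921, 2001.

\bibitem{LevGut87}
G.~Levinson and G.~A. Gutman, ``Slipped-strand mispairing: a major mechanism for DNA sequence evolution,'' \emph{Mol. Biol. Evol.}, vol.~4, no.~3, pp. 203--221, 1987.

\bibitem{Shu10}
A.~M. Shur, ``On ternary square-free circular words,'' \emph{Electron. J. Combin.}, vol.~17, Paper R140, 2010.

\bibitem{Wan00}
M.-W. Wang, ``On the irregularity of the duplication closure,'' \emph{Bull. EATCS}, vol.~70, pp. 162--163, 2000.

\end{thebibliography}

\end{document}
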